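\documentclass[envcountsame,runningheads]{llncs}
\usepackage{amsmath,amssymb,booktabs,enumerate}
\DeclareMathOperator{\vol}{vol}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Drawing Graphs with Few Colors in Small Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study the volume needed to draw a $k$-colorable graph with $n$ vertices on the 3D integer grid, with straight edges and without crossings. In 1997, Pach, Thiele, and T\'oth showed that $O(k^2n^2)$ suffices. P\'or and Wood asked whether this can be reduced to $O(kn^2)$. We obtain the following results.
\begin{itemize}
\item The answer is yes if $\log^3 n\le k\le 2^{\sqrt{\log n}}$, and if $k=\Theta(n^{1/r})$ for a fixed integer~$r\ge1$. For every fixed $k$, it is yes for infinitely many $n$, and the exceptions have upper logarithmic density $O((\log k)^2/k)$. For all $k\ge\log^3n$, volume $O(k^{3/2}n^2)$ suffices.
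\item Balanced complete $k$-partite graphs need volume $\Omega(\min\{kn^2,k^3n\})$. They need volume $\Omega(kn^2)$ if the box has a side of length $O(k)$ or a side of length~$\Omega(n)$.
\item For $k=\Theta(\sqrt n)$, the optimal volume is therefore $\Theta(n^{5/2})$. The earlier bounds were $\Omega(n^2)$ and~$O(n^3)$.
\end{itemize}
We do not obtain the bound $O(kn^2)$ for all pairs $(k,n)$.
\end{abstract}

\section{Introduction}

Every graph with $n$ vertices can be drawn without crossings on a 3D grid of volume $O(n^3)$, and the complete graph needs that much space~\cite{CELR}. For bipartite graphs, the right order of magnitude is $n^2$~\cite{PTT}. What happens between these extremes, when the graph can be colored with $k$ colors? Take, for example, the complete multipartite graph with $\sqrt n$ classes of size~$\sqrt n$. The known bounds do not distinguish it from either extreme. We will see that its optimal volume is $\Theta(n^{5/2})$. The quantity that we study is the following.

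\begin{definition}\rm
A \emph{drawing} of a graph maps its vertices to distinct points of $\ZZ^3$ and its edges to straight-line segments, so that no edge contains a vertex in its interior and two edges meet only in a common endpoint. An \emph{$X\times Y\times Z$ box} is a product of three intervals consisting of $X$, $Y$, and $Z$ consecutive integers. Its \emph{volume} is $XYZ$. For $2\le k\le n$, let $\vol(k,n)$ be the smallest $V$ such that every $k$-colorable graph with $n$ vertices has a drawing in a box of volume at most~$V$.
\end{definition}

The function $\vol(k,n)$ is nondecreasing in both arguments.

\paragraph{Related work.}
Cohen et al.~\cite{CELR} proved that $\vol(n,n)=\Theta(n^3)$. They place the vertices on the moment curve $(t,t^2,t^3)$ modulo a prime. Calamoneri and Sterbini~\cite{CS} achieved quadratic volume for 4-colorable graphs. Pach, Thiele, and T\'oth~\cite{PTT} extended this to any fixed number of colors by putting each color class on a line. Their construction gives $\vol(k,n)=O(k^2n^2)$, and they also showed that $\vol(2,n)=\Omega(n^2)$. To our knowledge, the best bounds so far were
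\[
\vol(k,n)=\Omega(n^2+k^3)\qquad\text{and}\qquad\vol(k,n)=O(\min\{k^2n^2,n^3\}).
\]
P\'or and Wood~\cite{PW} asked whether $\vol(k,n)=O(kn^2)$, which would match the known values at both ends of the range of~$k$.

The dependence on $k$ is understood if edges may cross and only have to avoid vertices. In that model, Wood~\cite{W} showed that the optimal area in the plane is $\Theta(kn)$, and P\'or and Wood~\cite{PW} showed that the optimal volume is $\Theta(n\sqrt k)$.

Sparse graphs admit much smaller crossing-free drawings; see Dujmovi\'c and Wood~\cite{DW}. For example, planar graphs fit into linear volume~\cite{DJMMUW}, and $D$-degenerate graphs fit into volume $O(D^2n\log n)$~\cite{BW}. These results do not improve the bounds above, since $k$-colorable graphs can be dense.

\paragraph{Our contribution.}
We improve both bounds; see Table~\ref{tab:bounds}.

First, we prove that, for all $2\le k\le n$,
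\[
\vol(k,n)=O\big((k^{1+\varepsilon}+\log^3n)\,n^2\big),\qquad\text{where }
\varepsilon=\min\Big\{\frac12,\frac{\log k}{\log n}\Big\}
\]
(Theorem~\ref{thm:upper}). This answers the question of P\'or and Wood in the affirmative for $\log^3n\le k\le2^{\sqrt{\log n}}$. We get the same answer for $k=\Theta(n^{1/r})$ (Corollary~\ref{cor:roots}) and, for every fixed $k$, outside a set of values of $n$ whose upper logarithmic density is $O((\log k)^2/k)$ (Theorem~\ref{thm:fixed}). Our drawing is obtained from that of Pach et al.\ by reducing one coordinate modulo a prime power. The color classes are then no longer collinear, but modulo the prime each of them still determines a single direction. We show that this rules out crossings.

Second, we prove that $\vol(k,n)=\Omega(\min\{kn^2,k^3n\})$ (Theorem~\ref{thm:lower}). This is stronger than the earlier lower bound whenever $k=\omega(n^{1/3})$ and $k=o(n)$. We also show that every face of a box holding a balanced complete $k$-partite graph has area $\Omega(kn)$ (Theorem~\ref{thm:faces}). Hence no side of our $O(k)\times O(n)\times O(n)$ boxes can be shortened by more than a constant factor unless another side grows.

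Our answer to the question of P\'or and Wood is not complete. The cases that remain open are described in Appendix~\ref{app:open}. Three auxiliary proofs are given in Appendix~\ref{app:proofs}.

\begin{table}[tb]
\caption{Bounds for $\vol(k,n)$, up to constant factors.}
\label{tab:bounds}
\centering
\setlength{\tabcolsep}{4pt}
\begin{tabular}{lcccc}\toprule
 & \multicolumn{2}{c}{lower bound} & \multicolumn{2}{c}{upper bound}\\
range of $k$ & earlier & here & earlier & here\\ \midrule
$\log^3n\le k\le2^{\sqrt{\log n}}$ & $n^2$ & same & $k^2n^2$ & $kn^2$\\
$\log^3n\le k\le n^{o(1)}$ & $n^2$ & same & $k^2n^2$ & $k^{1+o(1)}n^2$\\
$n^{1/3}\le k\le n^{1/2}$ & $n^2$ & $k^3n$ & $k^2n^2$ & $\min\{k^4n,n^{5/2}\}$\\
$k=\Theta(n^{1/2})$ & $n^2$ & $n^{5/2}$ & $n^3$ & $n^{5/2}$\\
$n^{1/2}\le k\le n$ & $n^2+k^3$ & $kn^2$ & $n^3$ & $\min\{k^3n,n^3\}$\\ \bottomrule
\end{tabular}
\end{table}

\paragraph{Notation.}
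We write $K_k(s)$ for the complete $k$-partite graph with $s$ vertices in each class. Two distinct vertices of one class are \emph{classmates}. An integer vector is \emph{primitive} if its entries have greatest common divisor~1, and a \emph{direction} is a pair $\pm d$ of primitive vectors in~$\ZZ^3$. We use $\log$ for the binary and $\ln$ for the natural logarithm. Implied constants are absolute unless a subscript says otherwise.

\section{Upper Bounds for the Volume}

\subsection{Placing Color Classes on Small Planar Grids}

Fix an odd prime $p$ and an integer $r\ge1$. Let $I=\{0,1,\dots,(p-1)/2\}$. For $i\in I$, let
\[
V_i=\big\{(i,y,z)\in\ZZ^3:\ 0\le y,z<p^r,\ \ y\equiv i^2\ (\mathrm{mod}\ p),\ \ z\equiv iy\ (\mathrm{mod}\ p^r)\big\}.
\]
Each admissible $y$ determines $z$, so $|V_i|=p^{r-1}$. For $r=1$, these are points of the modular moment curve of Cohen et al.~\cite{CELR}. Pach et al.~\cite{PTT} use the points $(i,y,iy)$ with $y\equiv i^2\pmod p$. Our reduction modulo $p^r$ shortens the third side of their box by a factor of order~$p$.

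\begin{lemma}\label{lem:direction}
Let $a$ and $a'$ be distinct points of $V_i$. Then $a'-a=p^ed$, where $e\ge0$ is an integer, $d\in\ZZ^3$, and $d\equiv u\,(0,1,i)\pmod p$ for some integer $u$ not divisible by~$p$.
\end{lemma}

\begin{proof}
We have $a'-a=(0,\delta,i\delta+p^rw)$ with integers $\delta$ and $w$, where $0<|\delta|<p^r$. Write $\delta=p^eu$ with $p\nmid u$. Then $e<r$, and $d=(0,u,iu+p^{r-e}w)$ has the required form.\qed
\end{proof}

This is the step that needs the modulus to be a power of $p$: the error term $p^rw$ is still divisible by $p$ after division by~$p^e$.

\begin{lemma}\label{lem:coplanar}
Four distinct points of $\bigcup_{i\in I}V_i$, at most two of them from each set~$V_i$, are not coplanar.
\end{lemma}

\begin{proof}
Form the $4\times4$ matrix that has a row $(1,a)$ for each of the four points~$a$. We have to show that its determinant is not zero. If $V_i$ contributes two points $a$ and $a'$, subtract the row $(1,a)$ from the row $(1,a')$ and divide the result by the number $p^e$ from Lemma~\ref{lem:direction}. This yields an integer matrix $M$ that is singular if and only if the original one is. Modulo $p$, the matrix $M$ has
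\begin{itemize}
\item a row $(1,i,i^2,i^3)$ for each $V_i$ that contributes at least one point, and
\item a nonzero multiple of $(0,0,1,i)$ for each $V_i$ that contributes two points.
\end{itemize}
Suppose that $\det M\equiv0\pmod p$. A nonzero kernel vector over $\mathbb F_p$ gives a nonzero polynomial $f(T)=c_0+c_1T+c_2T^2+c_3T^3$ such that $f(i)=0$ for each row of the first kind and $c_2+c_3i=0$ for each row of the second kind. There are three cases.

If the points come from four sets, then $f$ has four roots, which is impossible.

If two points come from $V_i$ and the others from distinct sets $V_j$ and $V_l$, then $f=c_3(T-i)(T-j)(T-l)$ with $c_3\ne0$. Hence $0=c_2+c_3i=-c_3(j+l)$. But $j$ and $l$ are distinct elements of $I$, so $0<j+l<p$. This is a contradiction.

If two points come from $V_i$ and two from $V_j$, then $c_2+c_3i=c_2+c_3j=0$ gives $c_2=c_3=0$. Thus $f$ has degree at most 1 and two roots, which is impossible.\qed
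\end{proof}

\begin{lemma}\label{lem:drawing}
Joining every two points from different sets $V_i$ by a segment gives a drawing of $K_{(p+1)/2}(p^{r-1})$.
\end{lemma}

\begin{proof}
Two edges without a common endpoint have at most two endpoints in each~$V_i$. By Lemma~\ref{lem:coplanar}, they are disjoint.

Suppose that a vertex lies in the interior of an edge. The endpoints of the edge have different first coordinates, so the three points have distinct first coordinates $i,j,l\in I$. Their projections to the $xy$-plane are collinear and are congruent modulo $p$ to $(i,i^2)$, $(j,j^2)$, and $(l,l^2)$. This is impossible, since the Vandermonde determinant $(j-i)(l-i)(l-j)$ is not divisible by~$p$.

Finally, if two edges with a common endpoint shared a second point, one of them would contain an endpoint of the other in its interior.\qed
\end{proof}

\begin{theorem}\label{thm:box}
Let $p\ge4k$ be a prime, and let $r$ be an integer with $p^r\ge4n$. Every $k$-colorable graph with $n$ vertices has a drawing in a box of size
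\[
\frac{p+1}{2}\times(4n+p)\times p^r.
\]
\end{theorem}

\begin{proof}
As in~\cite{PTT}, we first cut large color classes into pieces. Let $s=\lceil4n/p\rceil$, and note that $s\le p^{r-1}$. Split a color class of size $m$ into $\lceil m/s\rceil$ parts of size at most~$s$. This gives at most $k+n/s\le p/4+p/4<|I|$ independent sets. Assign a different index $i\in I$ to each of them, and map its vertices injectively to the $s$ points of $V_i$ with $y<ps$. By Lemma~\ref{lem:drawing}, the result is a drawing. It fits into the stated box because $ps<4n+p$.\qed
\end{proof}

\begin{corollary}\label{cor:roots}
For every integer $r\ge1$, we have $\vol(k,n)=O_r(n^{2+1/r}+k^{r+1}n)$. In particular, $\vol(k,n)=O_r(kn^2)$ if $k=\Theta(n^{1/r})$.
\end{corollary}

\begin{proof}
Let $x=\max\{4k,(4n)^{1/r}\}$. By Bertrand's postulate, there is a prime $p$ with $x\le p\le2x\le8n$. Theorem~\ref{thm:box} gives volume at most $12np^{r+1}$.\qed
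\end{proof}

\subsection{Choosing the Prime}

Theorem~\ref{thm:box} gives an $O(k)\times O(n)\times O(n)$ box as soon as some prime $p\ge4k$ of order $k$ has a power only a constant factor above~$4n$. When $r$ is large, this confines $p$ to short intervals. We use the following consequence of a theorem of Baker, Harman, and Pintz~\cite{BHP}; see Appendix~\ref{app:proofs}.

\begin{lemma}\label{lem:primes}
There is a constant $c\ge1$ such that, for every real $x\ge2$ and every integer $t$ with $1\le t\le2x^{1/3}$, some prime $p$ satisfies $x^t\le p^t\le cx^t$.
\end{lemma}

\begin{theorem}\label{thm:upper}
Let $2\le k\le n$ and $\varepsilon=\min\{1/2,\ \log k/\log n\}$. Then
\[
\vol(k,n)=O\big((k^{1+\varepsilon}+\log^3n)\,n^2\big).
\]
\end{theorem}

\begin{proof}
Assume first that $k\ge\log^3n$. Let $K=4k$ and $N=4n$, and let $r\ge1$ be the integer with $K^r\le N<K^{r+1}$. Since $K\ge8$,
\[
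r+1\le\frac{\log n+2}{3}+1\le2\log n\le2K^{1/3}.
\]
Hence Lemma~\ref{lem:primes} applies to every $x\ge K$ and to both $t=r$ and $t=r+1$. We use it in two ways. In both of them, $p\ge4k$ and $p\le cx\le cN$.

For $x=N^{1/r}$ and $t=r$, we get a prime with $N\le p^r\le cN$. Theorem~\ref{thm:box} gives volume $O(\alpha kn^2)$, where $\alpha=N^{1/r}/K$.

For $x=K$ and $t=r+1$, we get a prime with $N<p^{r+1}\le cK^{r+1}$. Theorem~\ref{thm:box}, applied with the exponent $r+1$, gives volume $O(\beta kn^2)$, where $\beta=K^{r+1}/N$.

Since $\alpha^r\beta=K$, we have $\min\{\alpha,\beta\}\le K^{1/(r+1)}\le2k^{1/(r+1)}$. Moreover, $1/(r+1)\le1/2$ and
\[
\frac1{r+1}<\frac{\log K}{\log N}\le\frac{\log k}{\log n}+\frac2{\log n}.
\]
As $k^{2/\log n}\le4$, it follows that $\min\{\alpha,\beta\}\le8k^\varepsilon$. Thus $\vol(k,n)=O(k^{1+\varepsilon}n^2)$.

Now let $k<\log^3n$. We may assume that $n$ is large, so that $k'=\lceil\log^3n\rceil$ satisfies $k'\le n$ and $(\log k')^2\le\log n$. The first case gives $\vol(k,n)\le\vol(k',n)=O(k'n^2)$.\qed
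\end{proof}

Since $k^\varepsilon\le2^{(\log k)^2/\log n}$, we obtain the following.

\begin{corollary}\label{cor:ranges}
Let $\log^3n\le k\le n$.
\begin{enumerate}[(a)]
\item If $k\le2^{\sqrt{\log n}}$, then $\vol(k,n)=O(kn^2)$.
\item If $k=n^{o(1)}$, then $\vol(k,n)\le k^{1+o(1)}n^2$.
\item In all cases, $\vol(k,n)=O(k^{3/2}n^2)$.
\end{enumerate}
\end{corollary}

For smaller $k$, a suitable prime need not exist. However, the powers of two different primes are spread independently on a logarithmic scale, and this makes the exceptions rare. The \emph{upper logarithmic density} of a set $S$ of positive integers is $\limsup_{N\to\infty}\frac1{\ln N}\sum_{n\in S,\,n\le N}\frac1n$.

\begin{theorem}\label{thm:fixed}
For every $k\ge2$, the inequality $\vol(k,n)\le384\,kn^2$ holds for infinitely many~$n$. The set of all $n$ for which it fails has upper logarithmic density $O((\log k)^2/k)$.
\end{theorem}

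The proof is a second moment computation; see Appendix~\ref{app:proofs}.

\section{Lower Bounds for the Volume}

In this section, $k\ge2$ and $n=ks$. We fix a drawing of $K_k(s)$ in an $X_1\times X_2\times X_3$ box of volume~$V$. The idea is to slice the box by many different families of parallel planes. Each family forces many pairs of classmates into common planes, while a single pair can serve only few families. This count of pairs is modeled on Gallagher's larger sieve~\cite{G}.

\subsection{Bounding the Faces of the Box}

We say that a class \emph{owns} a direction $\pm d$ if two of its vertices differ by a nonzero multiple of~$d$. Part~(a) of the next lemma is the observation behind the lower bound for $K_n$ in~\cite{CELR}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(a)]
\item A plane meets at most four classes. Hence $X_i\ge k/4$ for all~$i$.
\item A direction is owned by at most one class.
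\item Let $h\in\ZZ^3\setminus\{0\}$ satisfy $\sum_i|h_i|X_i\le n/8$. Then at least $n/2$ vertices $a$ have a classmate $a'$ with $h\cdot(a'-a)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Five coplanar vertices from different classes would give a plane drawing of~$K_5$. The box is covered by $X_i$ planes.

(b) Let $a,a'$ belong to one class and $b,b'$ to another, and suppose that the lines $aa'$ and $bb'$ have the same direction. If the lines are distinct, the four points form a trapezoid whose diagonals are crossing edges. Otherwise, name the points $v_1,\dots,v_4$ in their order on the common line. None of $v_1v_3$, $v_1v_4$, and $v_2v_4$ can be an edge, so all four points are in one class. Both cases are impossible.

(c) The function $x\mapsto h\cdot x$ takes at most $1+\sum_i|h_i|(X_i-1)\le n/8$ values on the box. By~(a), each level plane contains at most four vertices that have no classmate in that plane.\qed
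\end{proof}

We also need two elementary lattice point estimates, which we prove in Appendix~\ref{app:proofs}. An estimate similar to~(b), for cubes, appears in~\cite{BW}.

\begin{lemma}\label{lem:count}
\begin{enumerate}[(a)]
\item For reals $A,B\ge1$, the rectangle $[1,A]\times[1,B]$ contains at least $AB/8$ pairs of coprime integers.
\item Let $g\in\ZZ^3$ be primitive, and let $B_1,B_2,B_3>0$. The number of directions $\pm v$ with $g\cdot v=0$ and $|v_i|\le B_i$ for all $i$ is at most
\[
\max\Big\{1,\ \frac{4B_1B_2B_3}{\max_i|g_i|B_i}\Big\}.
\]
\end{enumerate}
\end{lemma}

The next theorem is a counterpart of Wood's area bound~\cite{W}.

\begin{theorem}\label{thm:faces}
For $i\ne j$, we have $X_iX_j\ge2^{-13}kn$.
\end{theorem}

\begin{proof}
By symmetry, let $i=1$ and $j=2$. Call a class \emph{ordinary} if it does not own $\pm(0,0,1)$. By Lemma~\ref{lem:basic}(b), all classes but at most one are ordinary. An ordinary class projects injectively to the $xy$-plane, so $X_1X_2\ge s=n/k$. This settles the case $k<4$.

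Let $k\ge4$. If $X_1$ or $X_2$ exceeds $n/16$, then $X_1X_2\ge kn/64$ by Lemma~\ref{lem:basic}(a). Otherwise, $A=n/(16X_1)$ and $B=n/(16X_2)$ are at least~1. Consider the vectors $h=(h_1,h_2,0)$, where $(h_1,h_2)\in[1,A]\times[1,B]$ is a coprime pair. We count the triples $(h,a,a')$ in which $a$ and $a'$ are classmates from an ordinary class and $h\cdot(a'-a)=0$.

By Lemma~\ref{lem:basic}(c), each $h$ occurs in at least $n/2-s\ge n/4$ triples. There are fewer than $ns$ pairs $(a,a')$. Each of them occurs in at most one triple, since $a'-a$ has a nonzero projection to the $xy$-plane. By Lemma~\ref{lem:count}(a), we get $(AB/8)(n/4)\le ns$, that is, $AB\le32s$. Hence $X_1X_2=n^2/(256AB)\ge2^{-13}kn$.\qed
\end{proof}

\begin{corollary}\label{cor:thin}
If the box has a side of length $O(k)$ or a side of length $\Omega(n)$, then $V=\Omega(kn^2)$.
\end{corollary}

\begin{proof}
If $X_3=\Omega(n)$, then $V=(X_1X_2)X_3=\Omega(kn^2)$ by Theorem~\ref{thm:faces}. If $X_1=O(k)$, the same theorem gives $X_3=\Omega(n)$.\qed
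\end{proof}

Thus the drawings of volume $O(kn^2)$ from the previous section are optimal among all drawings whose box has the least possible order of thickness.

\subsection{Bounding Boxes of Arbitrary Shape}

If all three sides are much shorter than $n$, we let the normal vector $h$ range over a three-dimensional set. A pair of classmates with a short primitive difference can now serve many vectors~$h$. Lemma~\ref{lem:basic}(b) lets us discard such pairs, because there are too few short directions in a plane for most classes to own one.

\begin{theorem}\label{thm:lower}
We have $V=\Omega(\min\{kn^2,k^3n\})$. The same lower bound holds for $\vol(k,n)$, for all $2\le k\le n$.
\end{theorem}

\begin{proof}
If $k<4$, it suffices to note that $V\ge n$. If some side exceeds $n/24$, we apply Corollary~\ref{cor:thin}. So let $k\ge4$, and assume that $H_i=n/(24X_i)$ is at least~1 for all~$i$. Put
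\[
P=H_1H_2H_3=\frac{n^3}{24^3\,V}.
\]
Let $\mathcal H$ be the set of all $h\in\ZZ^3$ such that $(h_1,h_2)\in[1,H_1]\times[1,H_2]$ is a coprime pair and $H_3/2\le h_3\le H_3$. There are at least $H_3/4$ choices for $h_3$, so Lemma~\ref{lem:count}(a) gives $|\mathcal H|\ge P/32$. The vectors in $\mathcal H$ are primitive and represent distinct directions. Each of them satisfies $\sum_ih_iX_i\le n/8$ and $h_3X_3\ge n/48$.

Define $\tau>0$ by $\tau^2=kn/(768V)$. Call a direction $\pm d$ \emph{short} if $|d_i|\le\tau X_i$ for all~$i$, and \emph{long} otherwise. We count the triples $(h,a,a')$ such that $h\in\mathcal H$, the vertices $a$ and $a'$ are classmates, $h\cdot(a'-a)=0$, and the direction of $a'-a$ is long.

Fix $h\in\mathcal H$. By Lemma~\ref{lem:count}(b) with $g=h$ and $B_i=\tau X_i$, the number of short directions orthogonal to $h$ is at most
\[
\max\Big\{1,\ \frac{4\tau^3V}{\tau n/48}\Big\}=\max\Big\{1,\frac k4\Big\}=\frac k4 .
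\]
By Lemma~\ref{lem:basic}(b), the classes that own one of these directions contain at most $n/4$ vertices in total. Hence, by Lemma~\ref{lem:basic}(c), $h$ occurs in at least $n/4$ triples.

Now fix classmates $a$ and $a'$ whose difference has a long direction $\pm d$. For some $i$, we have $|d_i|H_i>\tau X_iH_i=\tau n/24$. By Lemma~\ref{lem:count}(b) with $g=d$ and $B_i=H_i$, the pair $(a,a')$ occurs in at most $\max\{1,96P/(\tau n)\}$ triples. There are fewer than $ns$ such pairs. Therefore
\[
\frac P{32}\cdot\frac n4\le ns\cdot\max\Big\{1,\ \frac{96P}{\tau n}\Big\}.
\]
If the maximum equals~1, then $P\le128s$, so $V=\Omega(n^3/s)=\Omega(kn^2)$. Otherwise, $\tau\le128\cdot96\,s/n=O(1/k)$, so $V=kn/(768\tau^2)=\Omega(k^3n)$.

For arbitrary $n\ge k$, apply this bound to $K_k(\lfloor n/k\rfloor)$, which has between $n/2$ and $n$ vertices.\qed
\end{proof}

Together with Corollary~\ref{cor:roots} for $r=2$, this determines the volume in the example from the introduction.

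\begin{corollary}\label{cor:sqrt}
If $k=\Theta(\sqrt n)$, then $\vol(k,n)=\Theta(n^{5/2})$. In particular, the minimum volume of a drawing of $K_k(k)$ is $\Theta(k^5)$.
\end{corollary}

\begin{problem}
Is $\vol(k,n)=\Omega(kn^2)$ also for $k=o(\sqrt n)$? By Corollary~\ref{cor:thin}, a counterexample would need boxes all of whose sides have length $\omega(k)$ and~$o(n)$.
\end{problem}

\begin{thebibliography}{11}

\bibitem{BHP}
Baker, R.C., Harman, G., Pintz, J.: The difference between consecutive primes, II. Proc. London Math. Soc. 83(3), 532--562 (2001)

\bibitem{BW}
Balogh, J., White, E.P.: Grid-drawings of graphs in three-dimensions. arXiv:2404.02369 (2024)

\bibitem{CS}
Calamoneri, T., Sterbini, A.: 3D straight-line grid drawing of 4-colorable graphs. Inform. Process. Lett. 63(2), 97--102 (1997)

\bibitem{CELR}
Cohen, R.F., Eades, P., Lin, T., Ruskey, F.: Three-dimensional graph drawing. Algorithmica 17(2), 199--208 (1997)

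\bibitem{DJMMUW}
Dujmovi\'c, V., Joret, G., Micek, P., Morin, P., Ueckerdt, T., Wood, D.R.: Planar graphs have bounded queue-number. J. ACM 67(4), Article 22 (2020)

\bibitem{DW}
Dujmovi\'c, V., Wood, D.R.: Three-dimensional grid drawings with sub-quadratic volume. In: Pach, J. (ed.) Towards a Theory of Geometric Graphs. Contemp. Math., vol.~342, pp. 55--66. AMS (2004)

\bibitem{G}
Gallagher, P.X.: A larger sieve. Acta Arith. 18, 77--81 (1971)

\bibitem{PTT}
Pach, J., Thiele, T., T\'oth, G.: Three-dimensional grid drawings of graphs. In: Graph Drawing (GD 1997). LNCS, vol.~1353, pp. 47--51. Springer (1997)

\bibitem{PW}
P\'or, A., Wood, D.R.: No-three-in-line-in-3D. Algorithmica 47(4), 481--488 (2007). Preliminary version in GD 2004

\bibitem{Weyl}
Weyl, H.: \"Uber die Gleichverteilung von Zahlen mod.\ Eins. Math. Ann. 77, 313--352 (1916)

\bibitem{W}
Wood, D.R.: Grid drawings of $k$-colourable graphs. Comput. Geom. 30(1), 25--28 (2005)

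\end{thebibliography}

\appendix

\section{Primes and Lattice Points: Proofs}\label{app:proofs}

\begin{proof}[of Lemma~\ref{lem:primes}]
Baker et al.~\cite{BHP} proved that the interval $[y-y^{0.525},y]$ contains a prime for every sufficiently large~$y$. Take $y=x+2x^{0.525}$. Then $y\le3x$, so $y^{0.525}\le2x^{0.525}$. Hence there is a constant $x_0$ such that, for $x\ge x_0$, some prime satisfies $x\le p\le x+2x^{0.525}$. For this prime,
\[
(p/x)^t\le\exp(2tx^{-0.475})\le\exp(4).
\]
For $x<x_0$, the exponent $t$ is bounded, and any prime in $[x,2x]$ will do.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:fixed}]
Let $\mathcal P$ be the set of primes in $[4k,8k]$. It is nonempty by Bertrand's postulate, and $|\mathcal P|=\Omega(k/\log k)$ by the prime number theorem. Call $n\ge k$ \emph{good} if $4n\le p^r\le8n$ for some $p\in\mathcal P$ and some integer $r\ge1$. There are infinitely many good~$n$. For each of them, Theorem~\ref{thm:box} gives volume at most $4k\cdot12n\cdot8n=384kn^2$.

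For $p\in\mathcal P$, let
\[
E_p=\bigcup_{r\ge1}\,[\,r\ln p-\ln2,\ r\ln p\,]\qquad\text{and}\qquad\delta_p=\frac{\ln2}{\ln p}.
\]
Let $F(t)$ be the number of sets $E_p$ that contain $t$. An integer $n\ge k$ is good exactly if $F(\ln(4n))>0$. The set $E_p$ has density $\delta_p$ in $[0,\infty)$. For distinct $p,q\in\mathcal P$, the ratio $\ln p/\ln q$ is irrational. By Weyl's theorem~\cite{Weyl}, the curve $t\mapsto(t/\ln p,\ t/\ln q)$ is then equidistributed in $\mathbb R^2/\ZZ^2$. Hence $E_p\cap E_q$ has density $\delta_p\delta_q$. With $\mu=\sum_{p\in\mathcal P}\delta_p=\Omega(k/\log^2k)$, we get
\[
\lim_{T\to\infty}\frac1T\int_0^T(F(t)-\mu)^2\,dt=\sum_{p\in\mathcal P}\delta_p(1-\delta_p)\le\mu .
\]
Thus the set $Z_T=\{t\in[0,T]:F(t)=0\}$ has measure at most $(1/\mu+o(1))T$ as $T\to\infty$.

The set $Z_T$ is a disjoint union of intervals, and only $O_k(1)$ of them meet any given unit interval. If one of them has left endpoint $t_0$ and length $\ell$, then the sum of $1/n$ over all $n$ with $\ln(4n)$ in that interval is at most $\ell+4\exp(-t_0)$. The terms $4\exp(-t_0)$ add up to $O_k(1)$. Taking $T=\ln(4N)$ and letting $N\to\infty$, we see that the integers that are not good have upper logarithmic density at most $1/\mu=O((\log k)^2/k)$.\qed
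\end{proof}

\begin{proof}[of Lemma~\ref{lem:count}]
(a) Let $a=\lfloor A\rfloor\ge A/2$ and $b=\lfloor B\rfloor\ge B/2$. At most $ab/p^2$ pairs have both entries divisible by the prime~$p$. Comparing the odd primes with all odd integers greater than~1 gives $\sum_pp^{-2}\le1/4+(\pi^2/8-1)<1/2$. So at least $ab/2\ge AB/8$ pairs are coprime.

(b) Assume that $|g_i|B_i$ is largest for $i=3$. Then $g_3\ne0$, and dropping the third coordinate is injective on the plane orthogonal to~$g$. It maps the integer points of this plane onto the lattice
\[
\Lambda=\{(v_1,v_2)\in\ZZ^2:\ g_3\text{ divides }g_1v_1+g_2v_2\}.
\]
Since $g$ is primitive, $\Lambda$ has index $|g_3|$ in~$\ZZ^2$.

Suppose that there are $m\ge2$ directions of the required kind. They give $2m$ points of $\Lambda$ in the rectangle $[-B_1,B_1]\times[-B_2,B_2]$, lying on distinct rays from the origin. These points are symmetric about the origin and not all collinear, so consecutive rays form angles smaller than~$\pi$. Each two consecutive points span, with the origin, a triangle of area at least $|g_3|/2$. The $2m$ triangles have disjoint interiors and lie in the rectangle. Hence $m|g_3|\le4B_1B_2$, which is the claimed bound.\qed
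\end{proof}

\section{Conclusion and Open Problems}\label{app:open}

Two ranges of the question of P\'or and Wood remain open.

The first consists of small $k$ together with the exceptional values of $n$ in Theorem~\ref{thm:fixed}. Here a better choice of the prime is not enough. By Dirichlet's theorem on simultaneous approximation, for each $k$ there are infinitely many $n$ such that every prime $p\le k^2$ has a power in $[n/2,2n]$. For these $n$, every box stated in Theorem~\ref{thm:box} has volume $\Omega(k^2n^2)$. We have shown that $\liminf_{n\to\infty}\vol(k,n)/n^2=O(k)$. Does the same bound hold for the limit superior?

The second consists of the values of $k$ above $2^{\sqrt{\log n}}$ that are not close to a root $n^{1/r}$. The ratio of our upper bound to $kn^2$ is largest at $k=n^{2/3}$, where we know only that $\vol(k,n)$ lies between $\Omega(n^{8/3})$ and $O(n^3)$. Does every graph with chromatic number $o(n)$ have a drawing of volume $o(n^3)$?

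\end{document}
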